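# Pólya type inequalities and minimal higher Dirichlet eigenvalues of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Liu, Yin and You found the tree that minimizes the second Dirichlet eigenvalue among trees with $k$ interior vertices and $b$ leaves. We study the $j$-th eigenvalue for arbitrary $j$. First, we prove that a tree with $m$ edges and $b$ leaves has at most $(pm-b+1)/q$ Dirichlet eigenvalues below $2-2\cos(p\pi/q)$. Second, we deduce a closed formula for the minimum of $\lambda_j$ outside an explicit set of critical indices, whose proportion is at most $b^{-1+o(1)}$ when $k\ge b$. At critical indices we obtain a structure theorem for the extremal trees. Finally, for $j\le b$ we show that the minimum is attained by a spider if $j\nmid k$, and only by combs if $j\mid k$ and $j<k$. The Faber–Krahn and Krahn–Szegő type theorems for these trees are the cases $j=1$ and $j=2$.

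## 1 Introduction

Among open subsets of $\mathbb R^d$ of given volume, the first Dirichlet eigenvalue is smallest for a ball (Faber–Krahn), and the second for two equal balls (Krahn–Szegő). For higher eigenvalues, Pólya [13] showed that the leading term of Weyl's law is a lower bound on tiling domains, and he conjectured the same for all domains.

The discrete theory goes back to Friedman [5]. Let $\mathcal T_{k,b}$ be the class of trees with $k$ interior vertices and $b$ leaves, the leaves forming the boundary. Such a tree has $m=k+b-1$ edges and Dirichlet eigenvalues $\lambda_1\le\dots\le\lambda_k$. A *segment* is a maximal path whose inner vertices have degree $2$. A *spider* is a tree with exactly one vertex of degree at least $3$, and its segments are its *legs*. Since $\mathcal T_{k,2}$ contains only a path, the extremal problems concern $b\ge3$.

Bıyıkoğlu and Leydold [3] proved that $\lambda_1$ is minimized in $\mathcal T_{k,b}$ only by the *comet*, the spider with one leg of length $k$ and $b-1$ legs of length $1$. See [8, 11] for recent results on $\lambda_1$ in other classes. To state the result for $\lambda_2$, let $\mathcal S_{j,b}$ consist of the trees of $\mathcal T_{j,b}$ in which every interior vertex is adjacent to a leaf. For $S\in\mathcal S_{j,b}$, the *comb* $S^{(t)}\in\mathcal T_{jt,b}$ is obtained by replacing one pendant edge at each interior vertex by a path of length $t$.

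**Theorem 1.1** (Lin, Liu, Yin and You [10, Theorem 1.3]). *Exactly one tree minimizes $\lambda_2$ in $\mathcal T_{k,b}$. For $k=2t+1$, it is the spider with two legs of length $t+1$ and $b-2$ legs of length $1$. For $k=2t$, it is $S^{(t)}$, where the two interior vertices of $S$ carry $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$ leaves.*

This leads to the following problem.

**Problem 1.2.** For every $j$, determine $\Lambda_j(k,b)=\min\{\lambda_j(T):T\in\mathcal T_{k,b}\}$ and the trees attaining it.

Write $\xi(x)=2-2\cos\pi x$. A metric tree of length $\ell$ with Dirichlet leaves has $j$-th eigenvalue at least $(j\pi/\ell)^2$. This Pólya type bound is contained in work of Berkolaiko, Kennedy, Kurasov and Mugnolo [2, Theorem 4.7], as observed in [7]. Through von Below's correspondence [1], it yields $\Lambda_j(k,b)\ge\xi(j/m)$. We know of no earlier determination of $\Lambda_j(k,b)$ for general $j\ge3$.

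Our first result is an arithmetic strengthening of this bound, which is the case $(p,q)=(j,m)$.

**Theorem 1.3.** *Let $T$ be a tree with $m\ge1$ edges and $b$ leaves, and let $1\le p<q$ be integers. Then at most $(pm-b+1)/q$ Dirichlet eigenvalues of $T$ are smaller than $\xi(p/q)$.*

A suitable fraction usually makes this exact. Let $1\le j<k$. **Let $q$ be the least positive integer for which the least nonnegative residue $a$ of $-qj$ modulo $m$ is smaller than $b$**, and put $p=(qj+a)/m$. We shall see that $1\le p<q$ and $\gcd(p,q)=1$. Let $s\in\{1,\dots,q-1\}$ be the inverse of $p$ modulo $q$. Then $c=(m-as)/q$ is a positive integer. We call $j$ *critical* if $a=b-1$.

**Theorem 1.4.** *Let $b\ge3$ and $1\le j<k$.*

1. *If $j$ is not critical, then*
$$\Lambda_j(k,b)=2-2\cos\frac{p\pi}{q},$$
*and the minimum is attained by a spider.*
2. *If $j$ is critical, then $\Lambda_j(k,b)<\xi(p/q)$. Every $T\in\mathcal T_{k,b}$ with $\lambda_j(T)<\xi(p/q)$ has at most $c$ vertices of degree at least $3$. Exactly $b-1$ of its segments have length congruent to $s$ modulo $q$, and the others have length divisible by $q$. In particular, if $c=1$, the unique extremal tree is the spider with one leg of length $q$ and $b-1$ legs of length $s$.*
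3. *For each $\delta>0$ there is a constant $C_\delta$ such that, whenever $k\ge b$, at most $C_\delta\,k\,b^{\delta-1}$ indices are critical.*

The range $j\le b$, which contains Theorem 1.1, admits a more precise answer. Let $J_t(w)$ be the tridiagonal matrix of order $t$ with diagonal $(w,2,\dots,2)$ and off-diagonal entries $-1$. Denote its least eigenvalue by $\sigma_t(w)$, and put
$$\omega_{j,b}=\min\{\lambda_j(S):S\in\mathcal S_{j,b}\}.$$

**Theorem 1.5.** *Let $b\ge3$, $2\le j\le b$ and $j<k$. Write $k=jt+\rho$ with $0\le\rho<j$.*

1. *If $\rho\ge1$, then $\Lambda_j(k,b)=\xi(1/(t+1))$. The extremal tree is unique if and only if $\rho=1$. In that case it is the spider with $j$ legs of length $t+1$ and $b-j$ legs of length $1$.*
2. *If $\rho=0$, then $\Lambda_j(k,b)=\sigma_t(\omega_{j,b})$. The extremal trees are exactly the combs $S^{(t)}$ with $S\in\mathcal S_{j,b}$ and $\lambda_j(S)=\omega_{j,b}$.*

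The constant $\omega_{j,b}$ does not depend on $k$. We evaluate it in three residue classes of $b$.

**Theorem 1.6.** *Let $b\ge3$ and $2\le j\le b$. Then $\omega_{j,b}\ge4+(b-4)/j$, and $\omega_{j,b}\le4+\lceil(b-4)/j\rceil$ if $b\ge j+4$. Suppose that $b+4(j-1)=jw+\varepsilon$ with $w\in\mathbb Z$ and $\varepsilon\in\{0,\pm1\}$.*

1. *If $\varepsilon=0$, and $w\ge5$ or $j=2$, then $\omega_{j,b}=w$. The minimizers arise from the trees $H$ of order $j$ with maximum degree less than $w/2$ by attaching $w-2d_H(v)$ leaves to each vertex $v$.*
2. *If $\varepsilon=\pm1$ and $w+\varepsilon\ge2j-1$, then*
$$\omega_{j,b}=w+\tfrac12\Bigl(\varepsilon-j+\sqrt{(j-\varepsilon)^2+4\varepsilon}\Bigr).$$
*The unique minimizer arises from $K_{1,j-1}$ by attaching $w-2$ leaves to each outer vertex and the remaining leaves to the centre.*

For Theorem 1.3 we eliminate vertices from the leaves towards a root, as in [9], and record the pivots by a Prüfer angle, as in Sturm's oscillation theory. The new point is that, after rounding to multiples of $\pi/q$, each additional leaf costs a full unit of angle. Theorem 1.5 also uses the cutting of sign-changing edges from [5, 10]. Its alternative between spiders and combs parallels the results of Friedman [6] for Laplacian eigenvalues and of Yu and Yu [14] for Steklov eigenvalues, where only the order is prescribed.

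Section 2 collects the tools. Theorems 1.3 and 1.4 are proved in Section 3, and Theorems 1.5 and 1.6 in Section 4. Section 5 treats $j\le3$, and Section 6 discusses the remaining cases.

## 2 Preliminaries

For a tree $T$ with at least one edge, let $\Omega$ be its set of interior vertices. The Dirichlet eigenvalues of $T$, counted with multiplicity, are those of the matrix $L(T)$ indexed by $\Omega$. This matrix has diagonal entries $d_T(v)$, entries $-1$ at adjacent pairs, and zeros elsewhere. Its quadratic form is $\sum_{uv\in E(T)}(g(u)-g(v))^2$, where $g=0$ on the leaves. The path of length $l$ has the eigenvalues $\xi(i/l)$, $1\le i<l$.

A *branch* at $v\in\Omega$ is the subtree induced by $v$ and one component of $T-v$. Deleting the row and column of $v$ from $L(T)$ leaves the direct sum of the matrices of the branches at $v$. For a connected set $U\subseteq\Omega$, let $T_U$ be the tree formed by the edges meeting $U$. Then $L(T_U)$ is the principal submatrix of $L(T)$ on $U$.

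### 2.1 Tools from matrix theory

We use the min-max principle, Cauchy interlacing, and the additivity of inertia under Schur complements. By the Perron–Frobenius theorem, an irreducible symmetric matrix with nonpositive off-diagonal entries has a simple least eigenvalue, and this is its only eigenvalue with a positive eigenvector. Consequently, this eigenvalue increases strictly with each diagonal entry.

For $0<\theta<\pi/t$, the positive eigenvector $(\sin t\theta,\dots,\sin\theta)$ shows that
$$\sigma_t(2+z)=2-2\cos\theta,\qquad\text{where } z=-\frac{\sin(t+1)\theta}{\sin t\theta}.\tag{2.1}$$
The next lemma is the usual separation of variables on a comb; compare [6, 14].

**Lemma 2.1.** *If $S\in\mathcal S_{j,b}$ and $t\ge2$, then $\lambda_j(S^{(t)})=\sigma_t(\lambda_j(S))<\xi(1/t)$.*

*Proof.* We have $L(S^{(t)})=L(S)\otimes e_1e_1^{\top}+I\otimes J_t(0)$, which is similar to $\bigoplus_{i=1}^jJ_t(\lambda_i(S))$. Deleting the first row and column of a summand leaves a matrix with least eigenvalue $\xi(1/t)$. By interlacing and positivity of the first eigenvector, each summand has exactly one eigenvalue below $\xi(1/t)$. The largest of these is $\sigma_t(\lambda_j(S))$. ∎

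### 2.2 Nodal domains of a tree

A *nodal domain* of an eigenfunction is a maximal connected subset of $\Omega$ on which it has a constant nonzero sign. The following facts go back to Parter [12] and Fiedler [4].

**Lemma 2.2.** *Let $f$ be an eigenfunction of $T$ with eigenvalue $\lambda$, and let $\nu$ be the number of eigenvalues of $T$ that are at most $\lambda$.*

1. *If $f$ has a zero in $\Omega$, then the branches at some interior vertex together have at least $\nu$ eigenvalues that are at most $\lambda$.*
2. *Otherwise $f$ has exactly $\nu$ nodal domains. If $\nu\ge2$, then $\lambda_1(T_U)<\lambda$ for each nodal domain $U$.*

*Proof.* Put $M=L(T)-\lambda I$.

(1) Choose adjacent $u,v\in\Omega$ with $f(v)=0\ne f(u)$. Let $g$ equal $f$ on the branch at $v$ containing $u$, and $0$ elsewhere. Then $Mg=-f(u)e_v$. Among the spaces of functions vanishing at $v$ on which $M$ is positive definite, let $W$ have the largest dimension.

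Adjoin $e_v-Cf(u)g$ to a basis of $W$. In the resulting Gram matrix of $M$, only the last diagonal entry $M_{vv}+2Cf(u)^2$ depends on $C$. This Gram matrix is therefore positive definite for large $C$. Hence $|\Omega|-\nu\ge\dim W+1$. The branches have $|\Omega|-1-\dim W\ge\nu$ eigenvalues that are at most $\lambda$.

(2) For every $g\in\mathbb R^\Omega$, the eigenvalue equation gives
$$\langle M(fg),fg\rangle=\sum_{uv\in E(T[\Omega])}f(u)f(v)\,(g(u)-g(v))^2.$$
On a tree, the edge differences of $g$ and one value of $g$ are independent coordinates. So exactly $\nu-1$ edges satisfy $f(u)f(v)<0$, and there are $\nu$ nodal domains. Finally, $\langle M(f1_U),f1_U\rangle$ is the sum of $f(u)f(v)$ over the sign-changing edges leaving $U$. This is negative if $\nu\ge2$. ∎

## 3 The $j$-th smallest Dirichlet eigenvalue

### 3.1 The phase of a planted tree

A *planted tree* $R$ is a tree with one leaf chosen as its root. Let $m_R$ be its number of edges and $\beta_R$ its number of non-root leaves. A branch at $v$ is always planted at $v$.

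Let $0<\theta<\pi$, $\lambda=2-2\cos\theta$ and $\tau=\tan(\theta/2)$. With the convention $\cot\pi=-\infty$, define an operation on $(0,\pi]$ by
$$\cot(\alpha\oplus\alpha')=\cot\alpha+\cot\alpha'+\tau.$$
It is commutative, associative, nondecreasing in each argument, and jointly continuous in $\alpha,\alpha',\theta$.

Let $u$ be the neighbour of the root of $R$. Let $G_R$ be the rational function $((L(R)-\lambda I)^{-1})_{uu}$ of $\lambda$. At a pole we assign it its left limit $+\infty$. If $R$ is a single edge, put $G_R=0$. Let $n_R$ be the number of eigenvalues of $R$ smaller than $\lambda$. Define $\phi_R\in(0,\pi]$ and the *phase* $\Phi_R$ by
$$G_R=\cos\theta-\sin\theta\cot\phi_R,\qquad\Phi_R=\pi n_R+\phi_R.$$
A single edge has phase $\theta$.

**Lemma 3.1.** *Suppose that $m_R\ge2$, and let $R_1,\dots,R_d$ be the branches at $u$ that avoid the root. Then*
$$\Phi_R=\pi\sum_{i=1}^dn_{R_i}+\psi+\theta,\qquad\text{where }\psi=\phi_{R_1}\oplus\dots\oplus\phi_{R_d}.$$

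*Proof.* Both sides are left-continuous in $\theta$. We may thus assume that $\lambda$ is not an eigenvalue of $R$ or of any $R_i$. Since $1-\cos\theta=\tau\sin\theta$, the Schur complement of $L(R)-\lambda I$ at $u$ is
$$\frac1{G_R}=d+1-\lambda-\sum_iG_{R_i}=\cos\theta+\sin\theta\Bigl((d-1)\tau+\sum_i\cot\phi_{R_i}\Bigr)=\frac{\sin(\psi+\theta)}{\sin\psi}.$$
Hence $\phi_R\equiv\psi+\theta\pmod\pi$.

If $\psi+\theta<\pi$, the complement is positive, so $n_R=\sum n_{R_i}$ and $\phi_R=\psi+\theta$. If $\psi+\theta>\pi$, it is negative, so $n_R=\sum n_{R_i}+1$ and $\phi_R=\psi+\theta-\pi$. ∎

Now let $\theta=p\pi/q$ with $1\le p<q$, and put $h(x)=\lceil qx/\pi\rceil-1$. On $(0,\pi]$ this function takes the values $0,\dots,q-1$.

**Lemma 3.2.** *For $\alpha,\alpha'\in(0,\pi]$ we have $h(\alpha\oplus\alpha')\le h(\alpha)+h(\alpha')$. The inequality is strict if both terms on the right are positive.*

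*Proof.* Assume $\alpha'\le\alpha$. If $\alpha'\le(\pi+\theta)/2$, then $\cot\alpha'+\tau\ge0$. Thus $\alpha\oplus\alpha'\le\alpha$, and both assertions follow. Otherwise both angles exceed $(q+1)\pi/(2q)$, so $h(\alpha)+h(\alpha')>q-1\ge h(\alpha\oplus\alpha')$. ∎

**Proof of Theorem 1.3.** We show by induction that every planted tree satisfies
$$h(\Phi_R)=qn_R+h(\phi_R)\le pm_R-\beta_R.\tag{3.1}$$
For a single edge, both sides equal $p-1$. Otherwise Lemmas 3.1 and 3.2 give
$$h(\Phi_R)=q\sum_in_{R_i}+h(\psi)+p\le\sum_ih(\Phi_{R_i})+p\le\sum_i(pm_{R_i}-\beta_{R_i})+p=pm_R-\beta_R.$$
Planting $T$ at any leaf, we obtain $qn_T\le pm-(b-1)$. ∎

### 3.2 Trees with prescribed $k$ and $b$

We first examine equality in Theorem 1.3.

**Lemma 3.3.** *Let $T\in\mathcal T_{k,b}$ with $b\ge3$, and let $1\le p<q$. Suppose that $pm-qj=b-1$ and $\lambda_j(T)<\xi(p/q)$. Then exactly $b-1$ segments have a length $l$ with $pl\equiv1\pmod q$. The other segments satisfy $pl\equiv0\pmod q$, and their number equals the number of vertices of degree at least $3$.*

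*Proof.* We have $qj\le qn_T\le h(\Phi_T)\le qj$. So every inequality in the induction for (3.1) is an equality. This holds for every choice of the root leaf and every order of applying $\oplus$.

Let $v$ have degree $d\ge3$, with branches $R_1,\dots,R_d$ and angles $\phi_i=\phi_{R_i}$. Given two of these branches, we may choose the root in a third. Hence
$$h(\phi_i\oplus\phi_{i'})=h(\phi_i)+h(\phi_{i'})\quad(i\ne i'),\qquad h(\phi_i)\equiv pm_{R_i}-\beta_{R_i}\pmod q.\tag{3.2}$$
By Lemma 3.2, at most one $h(\phi_i)$ is positive. Also $\sum_ih(\phi_i)\equiv pm-b\equiv-1\pmod q$. Thus one branch has $h(\phi_i)=q-1$, and all the others have $\phi_i\le\pi/q$. We say that $v$ *marks* the segment with which the former branch begins.

Consider a segment of length $l$ that is marked by $\chi$ of its ends. We claim that
$$pl\equiv1-\chi\pmod q.\tag{3.3}$$
If the segment ends at a leaf, this is the congruence in (3.2). Otherwise, take at each end the branch containing the segment. These two branches have $m+l$ edges and $b$ non-root leaves in total. So $p(m+l)-b\equiv-\chi$, which is (3.3).

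Suppose that both ends $v,v'$ mark the segment. Let $\psi$ be the $\oplus$-sum of the angles of the other branches at $v'$. There are at least two of them, and $\tau\ge\tan\frac{\pi}{2q}$. Therefore
$$\cot\psi\ge2\cot\frac\pi q+\tan\frac\pi{2q}=\cot\frac\pi{2q}.$$
By Lemma 3.1 and (3.3), the angle $\phi$ of the marked branch at $v$ satisfies $\phi\equiv\psi+l\theta\equiv\psi-\pi/q\pmod\pi$. Hence $\phi\le\pi-\pi/(2q)$. For the angle $\phi'$ of another branch at $v$, we get
$$\cot(\phi\oplus\phi')\ge-\cot\frac\pi{2q}+\cot\frac\pi q+\tan\frac\pi{2q}=-\cot\frac\pi q.$$
Thus $h(\phi\oplus\phi')\le q-2$, contrary to (3.2).

If $T$ has $g$ vertices of degree at least $3$, then it has $b+g-1$ segments. We have shown that $g$ of them have $\chi=1$ and the others have $\chi=0$. Now (3.3) completes the proof. ∎

**Proof of Theorem 1.4.** We begin with the arithmetic. Since $m-j\ge b$, we have $q\ge2$. A common divisor of $p$ and $q$ could be cancelled from $a=pm-qj$, so minimality gives $\gcd(p,q)=1$. As $p=\lceil qj/m\rceil$, it follows that $1\le p<q$.

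Write $ps-qr=1$, so that $0\le r/s<p/q$. Substitution shows that $c=sj-rm$ and
$$(m,j)=c\,(q,p)+a\,(s,r).\tag{3.4}$$
Moreover, $a+c=(p-r)m-(q-s)j$. This number is positive, because $q(a+c)\ge cq+as=m$. The minimality of $q$ therefore forces $a+c\ge b$. In particular, $c\ge1$.

Divide the $a+c$ vectors in (3.4) into $b$ nonempty groups, with sums $(l_i,j_i)$. The spider with legs $l_1,\dots,l_b$ lies in $\mathcal T_{k,b}$. Since $j_i/l_i\le p/q<1$, its $i$-th leg has at least $j_i$ eigenvalues that are at most $\xi(p/q)$. By interlacing,
$$\lambda_j\le\xi(p/q)\quad\text{for every such spider.}\tag{3.5}$$

(1) If $a\le b-2$, then $(pm-b+1)/q<j$. Theorem 1.3 gives $\lambda_j(T)\ge\xi(p/q)$ for all $T\in\mathcal T_{k,b}$, and (3.5) gives equality.

(2) Let $a=b-1$. Take the spider with one leg of length $cq$ and $b-1$ legs of length $s$, and let $f$ solve its eigenvalue equation for $\xi(p/q)$. On each leg, $f$ is a multiple of $\sin i\theta$, where $i$ is the distance from the leaf and $\theta=p\pi/q$.

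As $\sin cq\theta=0$, the function $f$ vanishes at the centre. As $\sin s\theta\ne0$, it vanishes on the short legs. The equation at the centre then makes it vanish on the long leg. So $\xi(p/q)$ is not an eigenvalue, and (3.5) is strict.

For any $T$ with $\lambda_j(T)<\xi(p/q)$, Lemma 3.3 gives the stated congruences. If $T$ has $g$ vertices of degree at least $3$, they imply $m\ge(b-1)s+gq$, that is, $g\le c$. When $c=1$, this is an equality, which determines all the legs.

(3) Put $n=b-1$, and let $\mathbf d$ be the divisor function. We use $m\le2k$ and the standard bound $\mathbf d(N)=N^{o(1)}$. A critical index $j$ is determined by $(q,s)$, and $m=ns+cq$.

If $k\le b^2$, there are fewer than $m/n$ choices for $s$, and $q$ divides $m-ns\le2b^2$. This gives at most $kb^{-1+o(1)}$ pairs.

If $k>b^2$, choose $c'\in\{1,\dots,n\}$ with $c'\equiv c\pmod n$. Then $c'q<m$ and $c'q\equiv m\pmod n$. The pair $(c',q)$ determines $s$, since $s\equiv(m-c'q)/n\pmod q$. The number of such pairs is at most
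$$\sum_{c'=1}^n\Bigl(1+\frac{m\gcd(c',n)}{c'n}\Bigr)\le n+\frac mn\,\mathbf d(n)(1+\log n)\le kb^{-1+o(1)}.\qquad∎$$

**Example 3.4.** Let $k=91$, $b=10$ and $j=37$. The residues of $-37q$ modulo $100$ are $63,26,89,52,15,78,41,4,\dots$. Hence $q=8$, $a=4$, $p=3$, and $\Lambda_{37}(91,10)=2-2\cos(3\pi/8)$. One extremal tree is the spider with nine legs of length $8$ and one of length $28$.

**Corollary 3.5.** *Let $t\ge1$, and let $T$ be a tree with $k$ interior vertices and $b\ge2$ leaves.*

1. *At most $k/t$ eigenvalues of $T$ are smaller than $\xi(1/t)$.*
2. *If $k=t$ and $\lambda_1(T)<\xi(1/t)$, then $T$ is a path or a comet, so $L(T)=J_t(b)$.*

*Proof.* Both statements are trivial for $t=1$. For $t\ge2$, part (1) is Theorem 1.3 with $p=1$. Part (2) is trivial for $b=2$. For $b\ge3$ it is Theorem 1.4(2) with $j=1$, where $q=k$, $a=b-1$ and $p=s=c=1$. ∎

## 4 The first $b$ Dirichlet eigenvalues

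### 4.1 Proof of Theorem 1.5

We first identify the parameters of Theorem 1.4. The conditions $p\ge1$ and $pm-qj\le b-1$ force $qj\ge k$. For $q=\lceil k/j\rceil$, the number $m-qj=b-1-(qj-k)$ lies in $[0,b-1]$, because $j\le b$. Hence
$$q=\lceil k/j\rceil,\qquad p=s=1,\qquad r=0,\qquad c=j.$$
In particular, $j$ is critical exactly when $\rho=0$.

**Case 1: $\rho\ge1$.** Theorem 1.4(1) gives the minimum $\lambda=\xi(1/(t+1))$. Here $a=b-j+\rho-1$, so (3.4) has $b+\rho-1$ vectors.

If $\rho\ge2$, form one group of $\rho$ vectors and leave the others single. The group may consist of $\rho$ copies of $(q,1)$, or of $\rho-1$ copies and one copy of $(1,0)$. The two resulting extremal spiders have longest legs of different lengths.

Let $\rho=1$ and let $T$ be extremal. Apply Lemma 2.2(1) repeatedly, replacing a tree by its branches, until no piece has a $\lambda$-eigenfunction with an interior zero. Suppose that $Z$ cuts are made. Let the piece $T_i$ have $k_i$ interior vertices, $b_i$ leaves, and $\nu_i$ eigenvalues that are at most $\lambda$. Then $\sum k_i=k-Z$ and $\sum\nu_i\ge j$.

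We claim that $k_i\ge(t+1)\nu_i$ unless $T_i$ is a path with $k_i=t$, in which case $\nu_i=1$.

- If $\lambda$ is not an eigenvalue of $T_i$, this is Corollary 3.5(1).
- If $\lambda$ is an eigenvalue and $\nu_i\ge2$, then Lemma 2.2(2) gives $\nu_i$ nodal domains. Each has at least $t+1$ vertices by Corollary 3.5(1).
- If $\lambda$ is an eigenvalue, $\nu_i=1$ and $k_i\le t$, then Corollary 3.5 gives $k_i=t$ and $\sigma_t(b_i)=\lambda=\sigma_t(2)$. Hence $b_i=2$.

Let $P$ be the number of these exceptional paths. Summing gives $jt+1-Z\ge(t+1)j-P$, that is, $P\ge j-1+Z$. If $Z=0$, then $T$ itself is such a path, which is impossible as $k>t$. Thus $Z\ge1$ and $P\ge j$. Since $Pt+Z\le jt+1$, we have $Z=1$ and $P=j$, and all other pieces are single edges. So $T$ is the stated spider.

**Case 2: $\rho=0$.** Now $t\ge2$. By Lemma 2.1 and the monotonicity of $\sigma_t$, it suffices to prove that every extremal tree $T$ is a comb $S^{(t)}$.

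The class $\mathcal S_{j,b}$ is nonempty, so Lemma 2.1 gives $\lambda:=\lambda_j(T)=2-2\cos\theta$ with $0<\theta<\pi/t$. Let $f$ be a $\lambda$-eigenfunction. By Corollary 3.5(1), exactly $j$ eigenvalues of $T$ are at most $\lambda$, while the branches at any interior vertex together have fewer than $j$. By Lemma 2.2, $f$ has no interior zero and has $j$ nodal domains $U$, each with $\lambda_1(T_U)<\lambda$. Corollary 3.5 now shows that every nodal domain is a path on exactly $t$ vertices whose inner vertices have degree $2$ in $T$.

For an edge $uv$ leaving a domain at $u$, define the weight $\kappa_{uv}=1-f(v)/f(u)$. It equals $1$ if $v$ is a leaf. Otherwise we call $uv$ a *link*, and then
$$\kappa_{uv}>1,\qquad(\kappa_{uv}-1)(\kappa_{vu}-1)=1.\tag{4.1}$$
The *load* of an end $u$ of a domain is $\sum_v\kappa_{uv}-1$, the sum being over the edges that leave the domain at $u$. It is nonnegative. It vanishes exactly when $u$ has degree $2$ and is adjacent to a leaf.

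Let $J(x,y)$ be $J_t(2)$ with $x$ and $y$ added to its first and last diagonal entries. If a domain $U$ has loads $x,y$, then $f|_U$ is an eigenvector of $J(x,y)$ of constant sign. So $\lambda$ is the least eigenvalue of $J(x,y)$. Expanding $\det(J(x,y)-\lambda I)=0$ gives
$$\sin(t+1)\theta+(x+y)\sin t\theta+xy\sin(t-1)\theta=0.$$
With $z$ as in (2.1), this reads
$$x+y+\gamma xy=z,\qquad\gamma=\frac{\sin(t-1)\theta}{\sin t\theta}=z+2\cos\theta>z.\tag{4.2}$$

Every load is therefore at most $z$. By (4.1), both weights of a link lie in $[1+1/z,\,1+z]$. Since a link exists, $z\ge1$, and every nonzero load is at least $1/z$.

Call a domain *good* if its loads are $z$ and $0$, and *bad* if both loads are positive. By (4.2), there is no other possibility. If all domains are good, then $T$ is a comb.

**Claim.** *The loads of a bad domain satisfy $\gamma xy<1$, and hence $x,y<1$.*

*Proof.* Let $U$ be bad, with ends $u,u'$ of loads $x,y$, and suppose that $\gamma xy\ge1$. By (4.2), $x+y+1\le z$ and $xy<1$. We may assume $y<1$. Then exactly one edge leaves $U$ at $u'$, and it is a link $u'v$.

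At most $j-1<b$ leaves are adjacent to ends of load zero. So some leaf $o$ has a neighbour $v'$ of positive load. This vertex has degree at least $3$, and $v'\ne u'$. Put
$$T'=T-u'v-v'o+uv+u'o\in\mathcal T_{k,b}.$$
Keep the same domains, and give $uv$ the two weights of $u'v$. The loads of $U$ become $x+y+1\le z$ and $0$, after which the load of $v'$ drops by $1$. By (2.1), all the new matrices $J(\cdot,\cdot)$ have least eigenvalue at most $\lambda$. For the domain containing $v'$, it is smaller than $\lambda$.

Let $D$ be the direct sum of the new matrices. By (4.1),
$$\langle L(T')g,g\rangle=\langle Dg,g\rangle-\sum_{\text{links }v_1v_2}\frac{\bigl((\kappa_{v_1v_2}-1)g(v_1)+g(v_2)\bigr)^2}{\kappa_{v_1v_2}-1}.$$
Let $g$ lie in the $j$-dimensional space spanned by the positive eigenvectors of the blocks of $D$. Then $\langle L(T')g,g\rangle\le\lambda\|g\|^2$. Equality forces $g$ to vanish on the domain of $v'$ and forces every square in the sum to vanish. Passing along the links, we then get $g=0$.

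Hence $\lambda_j(T')<\lambda$, a contradiction. So $\gamma xy<1$. Finally, $xy<1/z$ and $x,y\ge1/z$ give $x,y<1$. ∎

Suppose that a bad domain $U$ exists, with loads $x,y$. From $(x-1/z)(y-1/z)\ge0$ we obtain $x+y\le zxy+1/z<1+1/z$. By (4.2) and the Claim,
$$z<2+1/z,\qquad\text{that is,}\qquad(z-1)^2<2.\tag{4.3}$$
Exactly one edge leaves $U$ at each end, and both edges are links. They lead to distinct domains $U_1,U_2$, at which their weights are $1+1/x$ and $1+1/y$. These exceed $2$, so $U_1$ and $U_2$ are good by the Claim.

The other edges leaving $U_1$ at its loaded end have total weight
$$z-1/x<z-1<1+1/z\le2.$$
They therefore include no link and at most one pendant edge. The same holds for $U_2$. Hence $j=3$ and $b\in\{3,4\}$. We may assume that $U_1$ has such a pendant edge. Then $z=1+1/x>2$.

If $b=4$, then $x=y=1/(z-1)$. Now (4.3) gives $xy>1/2>1/z$, contrary to the Claim.

If $b=3$, the only tree $S\in\mathcal S_{3,3}$ has $\lambda_3(S)=4$. Then $\lambda_3(S^{(t)})=\sigma_t(4)<\sigma_t(2+z)=\lambda$, contrary to extremality.

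Thus all domains are good, and $T$ is a comb. ∎

### 4.2 Proof of Theorem 1.6

Let $S\in\mathcal T_{j,b}$, let $H$ be the tree induced by its interior, and put $V(v)=d_S(v)+d_H(v)$. The vertex $v$ carries $V(v)-2d_H(v)$ leaves, and $\sum_vV(v)=b+4(j-1)$. Since $H$ is bipartite, $L(S)$ is similar to its entrywise absolute value $|L(S)|$. The row sums of this matrix are the numbers $V(v)$.

Testing with the constant vector gives $\lambda_j(S)\ge4+(b-4)/j$, with equality exactly when $V$ is constant. This proves the lower bound and part (1).

If $b\ge j+4$, take $H$ to be a path and make the values of $V$ as equal as possible. They are all at least $5$, so $S\in\mathcal S_{j,b}$. The largest row sum gives the upper bound.

For part (2), put
$$\mu=\tfrac12\Bigl(\varepsilon-j+\sqrt{(j-\varepsilon)^2+4\varepsilon}\Bigr),\qquad\eta(y)=\frac y{1+y}.$$
Then $\mu>-1$, both $\mu$ and $\eta(\mu)$ have the sign of $\varepsilon$, and
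$$\mu+(j-1)\eta(\mu)=\varepsilon.\tag{4.4}$$
The tree described in the theorem has $w+\varepsilon-2(j-1)\ge1$ leaves at its centre and lies in $\mathcal S_{j,b}$. By (4.4), the vector equal to $1+\mu$ at the centre and $1$ elsewhere is a Perron vector of its matrix $|L|$, with eigenvalue $w+\mu$.

Conversely, suppose that $\lambda_j(S)\le w+\mu$, and let $f$ be the Perron vector of $|L(S)|$. Root $H$ at a vertex $o$. Put $y(o)=0$, and put $y(v)=f(v^*)/f(v)-1>-1$ if $v$ has parent $v^*$. The eigenvalue equation becomes
$$y(v)=\lambda_j(S)-V(v)+\sum_{u\text{ child of }v}\eta(y(u)).\tag{4.5}$$
Let $n_v$ be the order of the subtree of $H$ rooted at $v$, and let $e_v\in\mathbb Z$ be the sum of $V-w$ over this subtree. Define
$$Y(v)=\mu+(n_v-1)\eta(\mu)-e_v.$$

For $u\ne o$ there are two possibilities.

- If $\varepsilon e_u\le0$, then $\varepsilon Y(u)\ge\varepsilon\mu$, with equality only for $(n_u,e_u)=(1,0)$.
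- If $\varepsilon e_u\ge1$, then (4.4) gives $\varepsilon Y(u)\le-\varepsilon\eta(\mu)$, with equality only for $(n_u,e_u)=(j-1,\varepsilon)$.

So $Y(u)$ never lies strictly between $\mu$ and $-\eta(\mu)$. The function $y-\eta(y)$ is strictly convex on $(-1,\infty)$ and takes the same value at these two points. Hence, if $Y(u)>-1$,
$$\eta(Y(u))\le Y(u)-\mu+\eta(\mu)=n_u\eta(\mu)-e_u.\tag{4.6}$$

Since $\eta$ is increasing, (4.5) and (4.6) give $y(v)\le Y(v)$ by induction on $n_v$. But $Y(o)=0=y(o)$ by (4.4). Thus equality holds at every step, and every $u\ne o$ has $(n_u,e_u)=(1,0)$ or $(j-1,\varepsilon)$. Every edge of $H$ therefore has an end that is a leaf of $H$ with $V=w$. So $S$ is the stated tree. ∎

## 5 Applications

### 5.1 The first two eigenvalues

For $j=1$ and $k\ge2$, we have $q=k$, $a=b-1$ and $s=c=1$. Theorem 1.4(2) is then the comet theorem of [3].

For $j=2$, Theorem 1.5(1) gives Theorem 1.1 for odd $k$. For even $k\ge4$, combine Theorem 1.5(2) with Theorem 1.6, taking $\varepsilon\in\{0,1\}$. For $k=2$, note that the lower bounds in Section 4.2 hold on all of $\mathcal T_{j,b}$.

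### 5.2 The third eigenvalue

Let $S(b_1,b_2,b_3)$ be the tree whose interior is a path on three vertices carrying $b_1,b_2,b_3$ leaves in this order.

**Corollary 5.1.** *Let $k\ge4$ and $b\ge3$. If $3\nmid k$, then $\Lambda_3(k,b)=\xi(1/\lceil k/3\rceil)$. If $k=3t$, then the unique tree minimizing $\lambda_3$ is $S^{(t)}$, where*
$$S=S(n,\,b-2n,\,n),\qquad n=\lfloor b/3\rfloor+1,$$
*except that $S=S(1,1,1)$, $S(2,1,1)$, $S(3,1,2)$ for $b=3,4,6$, respectively.*

*Proof.* Theorems 1.5 and 1.6 give everything except the minimizer in $\mathcal S_{3,b}$ for $b\in\{3,4,6\}$.

For $b=3$ there is only one tree. For $b=4$ there are two, and $\lambda_3(S(2,1,1))<9/2<3+\sqrt3=\lambda_3(S(1,2,1))$.

For $b=6$, the matrix $|L(S(3,1,2))|$ has row sums $5,5,4$, so its largest eigenvalue is below $5$. The tree $S(2,2,2)$ has $\lambda_3=5$. Every other tree has a vertex of degree at least $5$ or two adjacent vertices of degree $4$, so $\lambda_3\ge5$ by interlacing. ∎

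## 6 Concluding remarks

We have not found a closed formula for every critical index, nor for $j=k$ in general. In these cases Lemma 3.1 still locates the minimum within $(0,4)$ without enumerating trees.

Extend $\oplus$ by $(\pi n+\alpha)\oplus(\pi n'+\alpha')=\pi(n+n')+(\alpha\oplus\alpha')$. The extended operation is still nondecreasing. For $1\le\beta\le n$, let $F(n,\beta)$ be the largest $\oplus$-sum of the phases of a family of planted trees with $n$ edges and $\beta$ non-root leaves in total. Then $F(1,1)=\theta$. Separating families with one member from the others gives, for $n\ge2$,
$$F(n,\beta)=\max\bigl\{\theta+F(n-1,\beta),\ F(n',\beta')\oplus F(n-n',\beta-\beta')\bigr\},$$
where the maximum runs over all terms that are defined. For every $j\le k$ and $0<\theta<\pi$,
$$\Lambda_j(k,b)<2-2\cos\theta\iff\theta+F(m-1,b-1)>j\pi.$$

Three questions remain open: to evaluate $\omega_{j,b}$ in all cases with $j\ge4$, to identify the extremal trees at critical indices $j>b$ with $c\ge2$, and to list all extremal trees at non-critical indices.
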